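\documentclass[reqno]{amsart}
\usepackage{amssymb,enumerate}
\numberwithin{equation}{section}
\newenvironment{roenumerate}{\begin{enumerate}[\upshape(i)]}{\end{enumerate}}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newcommand{\dfn}{\textbf}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ch}{\mathrm{Ch}}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{Derived categories of arbitrary projective classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

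\begin{abstract}
Christensen showed that a projective class determined by a set of small objects gives a model structure on unbounded chain complexes. We determine how far this hypothesis can be relaxed. For any projective class on a complete and cocomplete abelian category, the model structure exists if and only if the acyclic complexes satisfy the solution set condition. This can fail: there is such a category with a projective generator whose ordinary derived category has a proper class of maps between two objects. This answers a question of Herbera, Pitsch, Saor\'in and Virili. Finally, the assertion that the model structure exists for every projective class on every locally presentable abelian category is equivalent to the weak Vop\v{e}nka principle, and so is its special case for abelian groups.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

A projective class $\cP$ on an abelian category $\A$ specifies which objects are to count as projective. With it come resolutions, a notion of quasi-isomorphism and a derived category $\D$. The basic examples are the ordinary and the pure homological algebra of modules. When $\A$ is complete and cocomplete, the non-negatively graded complexes always carry a model structure adapted to $\cP$. Christensen proved the same for unbounded complexes, provided that $\cP$ is determined by a set of small objects \cite[Theorem~3.4]{Ch}. We call this the relative model structure.

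Our goal is to find out what happens without that hypothesis. We first replace it by a condition that is necessary and sufficient: the $\cP$-acyclic complexes should satisfy the solution set condition (Theorem~\ref{th:criterion}). This gives new cases of existence, such as the class of flat modules over any ring. We then show that the condition can fail, even for the ordinary projectives in a category with a projective generator (Theorem~\ref{th:example}). That category is not locally presentable, so one may still hope that no hypothesis is needed for modules. Our main result, Theorem~\ref{th:main}, settles this. \emph{The relative model structure exists for all projective classes on all locally presentable abelian categories if and only if the weak Vop\v{e}nka principle holds. If the principle fails, there is a counterexample in the category of abelian groups.}

Several sufficient conditions were known. Christensen and Hovey \cite[Theorem~2.2]{CH} reduced the problem to the existence of cofibrant replacements. They constructed these when there are enough $\kappa$-small projectives and functorial resolutions, and when $\cP$ is pulled back from the class of all objects along a right adjoint preserving countable sums. In the dual setting, the model structure exists under a relative form of Roos's axiom AB4*-$n$ \cite{CNPS,HPSV}. Positselski and \v{S}\v{t}ov\'i\v{c}ek \cite{PS} treat the ordinary projectives in a locally presentable abelian category with enough of them. I know of no earlier example in which the model structure fails to exist.

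If there is a model structure with the given weak equivalences, then each $\D(X,Y)$ is a set. Both of our counterexamples violate this, so no other choice of fibrations can repair them. Casacuberta and Neeman \cite{CN} observed that a category of Freyd's has a derived category which is not locally small, but it has neither enough projectives nor enough injectives. Herbera, Pitsch, Saor\'in and Virili ask whether every complex over a complete abelian category with enough injectives has a DG-injective resolution \cite[Introduction, (Q.1)]{HPSV}, and they leave open whether the derived category is locally small. The dual of Theorem~\ref{th:example} answers both questions negatively.

The use of large cardinals to produce localizations of triangulated categories follows Casacuberta, Guti\'errez and Rosick\'y \cite{CGR}. The closest precedent for our converse is Prze\'zdziecki's theorem \cite{Pr} that the weak Vop\v{e}nka principle holds if and only if every limit-closed full subcategory of abelian groups is reflective. We borrow his way of linearizing graphs and, like him, use Corner's method \cite{Co} to reach abelian groups.

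Two limitations should be mentioned. We use model categories in the sense of \cite{DS}, as \cite{Ch} does, and unlike \cite{CH} we do not require or obtain functorial factorizations. Also, the dual of Theorem~\ref{th:criterion} applies to injective classes of modules, but we do not decide whether its condition always holds for them.

Sections~\ref{se:pc} and~\ref{se:ss} recall what we need about projective classes and solution sets. Section~\ref{se:dc} contains the existence results and the statement of the main theorem. Section~\ref{se:ex} gives the example with a projective generator. Sections~\ref{se:filt} and~\ref{se:ab} complete the proof of the main theorem, by building a counterexample among filtered modules and then moving it to abelian groups.

\section{Projective classes}\label{se:pc}

In this section we fix terminology. We work in G\"odel--Bernays set theory with global choice. The letter $\A$ denotes a complete and cocomplete abelian category, and $\Ch$ is its category of unbounded complexes, with differentials lowering degree. We write $[X,Y]$ for chain homotopy classes of maps. The complex $D^nA$ has $A$ in degrees $n$ and $n-1$, joined by the identity, so chain maps $D^nA\to X$ correspond to maps $A\to X_n$.

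\begin{defn}
Let $\cS$ be a class of objects in an additive category. A map $f$ is \dfn{$\cS$-epic} if $\Hom(P,f)$ is onto for all $P\in\cS$. A complex $Z$ is \dfn{$\cS$-acyclic} if $\Hom(P,Z)$ is exact for all $P\in\cS$. A chain map is an \dfn{$\cS$-equivalence} if its cone is $\cS$-acyclic.

A \dfn{projective class} on $\A$ is a class $\cP$, closed under retracts, such that every object receives a $\cP$-epic map from an object of $\cP$.
\end{defn}

This agrees with the definitions in \cite{Ch,CH}. A projective class is closed under coproducts. If every object receives an $\cS$-epic map from a coproduct of objects of $\cS$, then the retracts of such coproducts form a projective class with the same acyclic complexes. We say that it is \dfn{determined by} $\cS$. A projective class can also be pulled back along a right adjoint $r$: the retracts of its images under the left adjoint form a projective class, for which $f$ is an equivalence exactly when $rf$ is \cite[Section~1.3]{CH}.

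Fix a projective class $\cP$. The \dfn{weak equivalences} of $\Ch$ are the $\cP$-equivalences, the \dfn{fibrations} are the degreewise $\cP$-epic maps, and the \dfn{cofibrations} are the maps with the left lifting property for acyclic fibrations. If these form a model structure, it is the \dfn{relative model structure}. The following facts hold whether or not they do.

\begin{prop}[{\cite[Lemma~2.4, Propositions~2.5 and~2.8]{CH}}]\label{pr:ch}
A complex $Q$ is cofibrant if and only if each $Q_n$ is in $\cP$ and $[Q,Z]=0$ for all $\cP$-acyclic $Z$. The cofibrations are the degreewise split monomorphisms with cofibrant cokernel. Acyclic cofibrations have the left lifting property for fibrations. \qed
\end{prop}

The \dfn{derived category} $\D$ is obtained by inverting the $\cP$-equivalences. It is the Verdier quotient of the chain homotopy category by the $\cP$-acyclic complexes. Thus a chain map $\psi$ vanishes in $\D$ if and only if $\psi u$ is null-homotopic for some $\cP$-equivalence $u$. We say that $\D(X,Y)$ is a proper class if it contains families of distinct maps of every cardinality.

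We will use the next observation repeatedly.

\begin{lemma}\label{le:lift}
Let $u$ be a quasi-isomorphism of complexes of abelian groups, and let $z$ be a cycle with $u(z)=db$. Then there is a $y$ such that $dy=z$ and $u(y)-b$ is a boundary.
\end{lemma}

\begin{proof}
Injectivity on homology gives a $y$ with $dy=z$. Then $u(y)-b$ is a cycle, and surjectivity on homology lets us correct $y$ by a cycle.
\end{proof}

\section{Solution sets}\label{se:ss}

Here we recall two known results, with their short proofs. For locally presentable and accessible categories, see \cite{AR}.

Let $\cW$ be a class of objects in a category. A \dfn{solution set} for an object $X$ is a set of maps $X\to Z_i$ with $Z_i\in\cW$ such that every map from $X$ to an object of $\cW$ factors through one of them. A solution set with one element is a \dfn{preenvelope}. If $\cW$ is closed under products, the product of a solution set is a preenvelope.

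A \dfn{graph} is a set with a binary relation. The \dfn{weak Vop\v{e}nka principle} \cite{ART} says that there is no sequence of graphs $\Gamma_\lambda$, indexed by all ordinals, such that
\begin{equation}\label{eq:wvp}
\Hom(\Gamma_\lambda,\Gamma_\mu)\text{ has one element for }\mu\le\lambda\text{ and is empty for }\mu>\lambda .
\end{equation}
Wilson showed that replacing ``one element'' by ``at least one element'' gives an equivalent principle \cite{W1}. He also showed that it is equivalent to the large cardinal axiom ``Ord is Woodin'' \cite{W2}. In particular, it fails if there are no measurable cardinals, and it is consistent relative to a Woodin cardinal.

\begin{lemma}[\cite{AR93,W1}]\label{le:wvp}
Assume the weak Vop\v{e}nka principle. If $\cW$ is closed under products in a locally presentable category, then every object has a $\cW$-preenvelope.
\end{lemma}

\begin{proof}
Suppose that $X$ has none. We work in the category of objects under $X$, which is locally presentable and so embeds fully in graphs \cite[1.57 and 2.65]{AR}. Define objects $Z_\lambda$ of $\cW$ under $X$ recursively by $Z_\lambda=Y_\lambda\times\prod_{\mu<\lambda}Z_\mu$, where $Y_\lambda\in\cW$ is chosen to receive no map under $X$ from $\prod_{\mu<\lambda}Z_\mu$. For $\mu<\lambda$ there is a map $Z_\lambda\to Z_\mu$ and none in the other direction. This contradicts Wilson's form of the principle.
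\end{proof}

\begin{lemma}[{dual of \cite[Proposition~1.4]{Ne}}]\label{le:neeman}
Let $\cW$ be a thick subcategory of a triangulated category in which idempotents split, and suppose that every object has a $\cW$-preenvelope. Then each $X$ lies in a triangle $Q\to X\to Z_0\to\Sigma Q$ with $Z_0\in\cW$ and $\Hom(Q,\cW)=0$.
\end{lemma}

\begin{proof}
Take a preenvelope $f:X\to Z$, its cone $Z\to C$, and a preenvelope $C\to Z_1$. Let $b:Z_2\to Z$ be the fibre of the composite $Z\to Z_1$. Then $f$ lifts to $Z_2$, which is in $\cW$, so $f=bcf$ for some $c:Z\to Z_2$. Put $e=bc$.

If $w:Z\to Z'$ has $Z'\in\cW$ and $wf=0$, then $w$ factors through $C$ and hence through $Z_1$, so $we=0$. Taking $w=1-e$ shows that $e$ is idempotent. If $Z_0$ is its image, it follows that $\Hom(Z_0,Z')\to\Hom(X,Z')$ is bijective for all $Z'\in\cW$. Let $Q$ be the fibre of $X\to Z_0$.
\end{proof}

\section{Derived categories}\label{se:dc}

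Let $\cP$ be any projective class on $\A$. Lemma~\ref{le:neeman} will give us complexes $Q$ with no maps to acyclic complexes, but it says nothing about their terms. The following lemma removes this difficulty.

\begin{lemma}\label{le:terms}
If $[Q,Z]=0$ for every $\cP$-acyclic $Z$, then $Q$ is chain homotopy equivalent to a complex of objects of $\cP$.
\end{lemma}

\begin{proof}
Let $\underline\A$ be the quotient of $\A$ by the maps which factor through objects of $\cP$. Since $\cP$ is closed under coproducts, $\A\to\underline\A$ preserves coproducts. Since $\cP$ is closed under retracts, the zero objects of $\underline\A$ are the objects of $\cP$.

We first show that $Q$ is contractible over $\underline\A$. Fix $m$. Define a complex $Z$ by $Z_n=0$ for $n<m$, $Z_m=Q_m$ and $Z_n=Q_n\oplus P_n$ for $n>m$. The differential is that of $Q$ on $Q_n$, and on $P_n\in\cP$ it is a recursively chosen $\cP$-epic map to the cycles of $Z_{n-1}$. Then $Z$ is $\cP$-acyclic, so the evident map $Q\to Z$ is null-homotopic. In degree $m$ this gives maps $a_m:Q_m\to Q_{m+1}$ and $b_m:Q_{m-1}\to Q_m$ with
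\[
1=da_m+b_md\quad\text{in }\underline\A .
\]
We have such maps for every $m$. They satisfy $da_md=d$ and $db_md=d$ in $\underline\A$, so $h_m=b_{m+1}da_m$ is a contraction over $\underline\A$.

Next we use an Eilenberg swindle. Let $p:C'=\bigoplus_nD^nQ_n\to Q$ be the canonical map. Over $\underline\A$ it has a section $j$ which is a chain map, given by $(hd,h):Q_n\to Q_n\oplus Q_{n+1}$. Put $e=jp$, and let $C$ be the sum of countably many copies of $C'$. The formula
\[
(c_0,c_1,\dots)\longmapsto\bigl(pc_0;\ (1-e)c_0+ec_1,\ (1-e)c_1+ec_2,\ \dots\bigr)
\]
defines an isomorphism $C\to Q\oplus C$ of complexes over $\underline\A$, with inverse
\[
(x;c_0,c_1,\dots)\longmapsto\bigl(jx+(1-e)c_0,\ ec_0+(1-e)c_1,\ \dots\bigr).
\]
Since $C$ has the form $\bigoplus_nD^nE_n$, this isomorphism lifts to a chain map over $\A$.

Now choose $\cP$-epic maps $P'_n\to(Q\oplus C)_n$ with $P'_n\in\cP$. We obtain a chain map
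\[
g:C\oplus\bigoplus_nD^nP'_n\longrightarrow Q\oplus C
\]
which in each degree is $\cP$-epic and invertible in $\underline\A$. Choose $s_n$ so that $1-g_ns_n$ factors through an object of $\cP$. Then $1-g_ns_n$ lifts through $g_n$, so $g_n$ is split epic. Its kernel $K_n$ is zero in $\underline\A$ and therefore lies in $\cP$. Thus $g$ is a degreewise split epimorphism with contractible source, and $Q\simeq Q\oplus C\simeq\Sigma K$.
\end{proof}

\begin{thm}\label{th:criterion}
For a projective class $\cP$ on a complete and cocomplete abelian category, the following are equivalent.
\begin{roenumerate}
\item The relative model structure exists.
\item Every complex $X$ admits a $\cP$-equivalence $Q\to X$ such that $[Q,Z]=0$ for all $\cP$-acyclic $Z$.
\item For every complex $X$ there is a set of maps $X\to Z_i$ to $\cP$-acyclic complexes such that every map from $X$ to a $\cP$-acyclic complex factors through one of them up to chain homotopy.
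\end{roenumerate}
\end{thm}

\begin{proof}
Given (i), a cofibrant replacement satisfies (ii). Given (ii), the map from $X$ to the cone of $Q\to X$ is a solution set.

Assume (iii). The $\cP$-acyclic complexes form a thick subcategory of the chain homotopy category, closed under products, so every complex has a preenvelope. Idempotents split because there are countable coproducts \cite[Proposition~3.2]{BN}. Lemma~\ref{le:neeman} now gives (ii).

Finally, assume (ii). By Lemma~\ref{le:terms} and Proposition~\ref{pr:ch}, every complex receives a $\cP$-equivalence from a cofibrant complex. It remains to factor a map $f:X\to Y$, which we do as in \cite{CH}; the other axioms are clear or are contained in Proposition~\ref{pr:ch}. Choose a fibration $D=\bigoplus_nD^nP_n\to Y$ with $P_n\in\cP$. Then $X\to X\oplus D\to Y$ is an acyclic cofibration followed by a fibration.

For the other factorization, let $C\to X$ be the homotopy fibre of $f$ and let $Q\to C$ be a $\cP$-equivalence with $Q$ cofibrant. Let $Y'$ be the cone of $Q\to X$. The canonical null-homotopy of $C\to Y$ extends $f$ to a map $Y'\to Y$, which is a $\cP$-equivalence by the five lemma. Then $X\to Y'\oplus D\to Y$ is a cofibration followed by an acyclic fibration.
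\end{proof}

Here is a case in which (iii) can be checked with no extra set theory. Recall that a functor is accessible if it preserves $\kappa$-filtered colimits for some regular $\kappa$.

\begin{cor}\label{co:acc}
Let $\A$ be locally presentable. Suppose there are an accessible functor $G:\A\to\A$, not necessarily additive, and a natural $\cP$-epic map $\varepsilon:GA\to A$ with $GA\in\cP$. Then the relative model structure exists.
\end{cor}

\begin{proof}
Write $K_nZ$ for the cycles in degree $n$. A complex $Z$ is $\cP$-acyclic if and only if there are maps $s_n:G(K_nZ)\to Z_{n+1}$ with $ds_n=\varepsilon$. The category of pairs $(Z,s)$ is an equifier in an inserter of accessible functors. Hence it is accessible, and so is its forgetful functor to $\Ch$ \cite[2.72 and 2.76]{AR}. Accessible functors satisfy the solution set condition \cite[2.45]{AR}, which gives (iii).
\end{proof}

\begin{example}
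Let $\cS$ be a set of modules over a ring, and let $\cP$ consist of the retracts of transfinite extensions of members of $\cS$. For each member of $\cS$, choose an inclusion into a free module with that cokernel. The small object argument for these inclusions factors $0\to A$ as $0\to GA\to A$, with $G$ accessible \cite[Proposition~7.1]{Du}. Here $GA\in\cP$ and $GA\to A$ is $\cP$-epic. So $\cP$ is a projective class and the relative model structure exists. By \cite{BEE}, the flat modules form such a class.
\end{example}

We can now state the main theorem.

\begin{thm}\label{th:main}
The following are equivalent.
\begin{roenumerate}
\item The weak Vop\v{e}nka principle holds.
\item The relative model structure exists for every projective class on every locally presentable abelian category.
\item The relative model structure exists for every projective class on the category of abelian groups.
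\item For every projective class on the category of abelian groups, $\D(X,Y)$ is a set for all $X$ and $Y$.
\end{roenumerate}
\end{thm}

\begin{proof}
If $\A$ is locally presentable, so is $\Ch$, and the $\cP$-acyclic complexes are closed under products. Thus (i) implies (ii) by Lemma~\ref{le:wvp} and Theorem~\ref{th:criterion}. Clearly (ii) implies (iii). Since the homotopy category of a model category is locally small, (iii) implies (iv). That (iv) implies (i) is Theorem~\ref{th:ab} below.
\end{proof}

\section{An example with a projective generator}\label{se:ex}

This section needs no set-theoretic assumption. Let $k$ be a field and write $\Phi V=V^{**}$ for the double dual of a vector space. Let $\A$ be the category of vector spaces $M$ with a linear map $\mu:\Phi M\to M$ such that $\mu\circ\Phi\mu=0$. This is a trivial extension in the sense of \cite{FGR}. We write $k$ also for the object $(k,0)$.

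Since $\Phi$ is exact, $\A$ is abelian, with kernels and cokernels formed on underlying spaces. Products are formed there too. The forgetful functor has the left adjoint $TV=V\oplus\Phi V$, whose structure map carries $\Phi V$ identically to the second summand and kills $\Phi\Phi V$. Hence $Tk$ is a projective generator. Any family of objects $TV_i$ has a coproduct, namely $T(\bigoplus V_i)$, and every object is the cokernel of a map between objects of this form. So $\A$ is complete and cocomplete. Let $\cP$ be the projective class determined by $Tk$. It consists of the projective objects, and its equivalences are the quasi-isomorphisms.

\begin{thm}\label{th:example}
Let $X$ be the complex with $k$ in every degree and zero differential. Then $\D(X,k)$ is a proper class. In particular, no model structure on $\Ch$ has the quasi-isomorphisms as its weak equivalences.
\end{thm}

The idea is the classical one that a functor such as $\Phi$ has arbitrarily large algebras generated by one element.

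\begin{proof}
Fix an infinite ordinal $\theta$. Let $B$ have basis $b_\alpha$ for $\alpha<\theta$, and let $N$ have basis $n_\alpha$ for $0<\alpha<\theta$. Let $B_\alpha$ be the span of the $b_\beta$ with $\beta<\alpha$, and regard $\Phi B_\alpha$ as a subspace of $\Phi B$. For $0<\alpha<\theta$ choose
\[
\xi_\alpha\in\Phi B_\alpha\setminus\bigcup_{\beta<\alpha}\Phi B_\beta .
\]
For $\alpha=\beta+1$ we can take $b_\beta$. For a limit $\alpha$, take a functional on $B_\alpha^*=k^\alpha$ which kills the sequences of bounded support but not the constant sequence $1$. The $\xi_\alpha$ are linearly independent, so there is a linear map $\ell:\Phi B\to N$ with $\ell(\xi_\alpha)=n_\alpha$.

Make $M=B\oplus N$ an object of $\A$ by letting $\mu$ be $\ell$ on $\Phi B$ and zero on $\Phi N$. Define $d:M\to M$ by $db_\alpha=n_\alpha$ for $\alpha>0$, $db_0=0$ and $dN=0$. This is a morphism, as $d\mu=0=\mu\circ\Phi d$. Let $X'$ be the complex with $M$ in every degree and differential $d$. Taking the coefficient of $b_0$ is a quasi-isomorphism $X'\to X$. Each functional $\psi$ on $B$, extended by zero on $N$, is a chain map $X'\to k$. It suffices to show that $\psi$ vanishes in $\D$ only if $\psi=0$.

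Let $u:X''\to X'$ be a quasi-isomorphism. We claim that for all $\alpha<\theta$ and $m\in\Z$ there is a $y\in X''_m$ such that $dy$ is in the image of $\mu$ and $u(y)\in b_\alpha+N$. For $\alpha=0$, apply Lemma~\ref{le:lift} with $z=0$.

For $\alpha>0$, the inductive hypothesis in degree $m-1$ gives a linear map $f:B_\alpha\to X''_{m-1}$ such that $df=\mu g$ for some linear $g$, and $uf$ is the inclusion modulo $N$. Put $z=\mu(\Phi f(\xi_\alpha))$. Then
\[
dz=\mu\circ\Phi\mu\circ\Phi g\,(\xi_\alpha)=0\qquad\text{and}\qquad u(z)=\ell(\xi_\alpha)=db_\alpha .
\]
Lemma~\ref{le:lift} supplies the required $y$, with $dy=z$. This proves the claim.

Now suppose that $\psi u=hd$ for a morphism $h:X''_{-1}\to k$. Then $h$ kills the image of $\mu$. Taking $y\in X''_0$ as in the claim, we get $\psi(b_\alpha)=h(dy)=0$ for every $\alpha$.
\end{proof}

So smallness cannot be dropped from \cite[Theorem~3.4]{Ch}, even when the determining set is a single projective generator. Moreover, $\A^{\mathrm{op}}$ is a complete and cocomplete abelian category with an injective cogenerator in which $X$ has no DG-injective resolution, since such a resolution would make $\D(X,k)$ a set.

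\section{Filtered modules}\label{se:filt}

For the rest of the paper we assume that the weak Vop\v{e}nka principle fails. We fix graphs $\Gamma_\lambda$ satisfying \eqref{eq:wvp}, with maps $\pi_{\lambda\mu}:\Gamma_\lambda\to\Gamma_\mu$ for $\mu\le\lambda$. In this section we use them to imitate the previous example. They will let us encode a proper class of operations in a module over a fixed ring.

For distinct vertices $x$ and $y$ of $\Gamma_\lambda$, let $s(x,y)$ be the least $\alpha$ such that $\pi_{\lambda\alpha}x\ne\pi_{\lambda\alpha}y$.

\begin{lemma}\label{le:split}
After passing to a subsequence, every $\alpha\le\lambda$ has the form $s(x,y)$ with $x,y\in\Gamma_\lambda$.
\end{lemma}

\begin{proof}
As $\lambda$ grows, the images in $\Gamma_\mu$ of the vertices and edges of $\Gamma_\lambda$ decrease, so they stabilize at a subgraph $I_\mu$. The maps $I_\nu\to I_\mu$ are onto on vertices and edges. Suppose that for some $\mu$ they were all injective, and hence isomorphisms. Then one graph $\Gamma_\lambda$ would admit maps $\Gamma_\lambda\to I_\mu\cong I_\nu\subseteq\Gamma_\nu$ for all $\nu\ge\mu$, contrary to \eqref{eq:wvp}. We can therefore choose recursively $\nu_\alpha>\mu_\alpha:=\sup_{\beta<\alpha}\nu_\beta$ such that $I_{\nu_\alpha}\to I_{\mu_\alpha}$ is not injective. The graphs $\Gamma_{\nu_\alpha}$ have the stated property.
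\end{proof}

We pass to such a subsequence. Let $k=\mathbb F_2$, and let $\cG$ be a skeleton of the category of countable graphs. Let $G_\lambda$ be the functor $\Delta\mapsto k[\Hom(\Delta,\Gamma_\lambda)]$ from $\cG^{\mathrm{op}}$ to vector spaces. The next lemma is the argument of \cite[Section~3]{Pr}.

\begin{lemma}\label{le:rigid}
For any set of vector spaces $V_\mu$, the natural transformations $G_\lambda\to\bigoplus_\mu G_\mu\otimes V_\mu$ are exactly the finite sums $\sum_{\mu\le\lambda}\pi_{\lambda\mu}\otimes v_\mu$, and the $v_\mu\in V_\mu$ are uniquely determined.
\end{lemma}

\begin{proof}
Choose bases, so that the target is $\bigoplus_iG_{\mu_i}$. The functor $G_\lambda$ is the colimit of the representable functors of the countable induced subgraphs $\Delta\subseteq\Gamma_\lambda$. So the transformations form the space $\lim_\Delta k[H_\Delta]$, where $H_\Delta=\coprod_i\Hom(\Delta,\Gamma_{\mu_i})$.

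The finite supports of a compatible family do not decrease in size as $\Delta$ grows. The poset of the $\Delta$ is countably directed, so these sizes are bounded. Beyond a $\Delta$ where the maximum is attained, the restriction maps are bijections of supports. Hence the limit is $k[\lim H_\Delta]=\bigoplus_ik[\Hom(\Gamma_\lambda,\Gamma_{\mu_i})]$, and \eqref{eq:wvp} applies.
\end{proof}

Let $R$ be the free associative ring on the morphisms of $\cG$ and two more generators, $\sigma$ and $\epsilon$. It has the cardinality of the continuum. We identify a functor $G$ on $\cG^{\mathrm{op}}$ with $\bigoplus_\Delta G(\Delta)$. A morphism of $\cG$ acts through $G$ on the appropriate summand and by zero on the others. In particular, the identity morphisms act as the projections. In the modules below, every action that is not specified is zero.

Let $\cV$ be the additive category of $R$-modules $M$ with a decreasing filtration by submodules $F^\alpha M$, indexed by the ordinals. We require that $F^0M=M$, that $F^\alpha M=\bigcap_{\beta<\alpha}F^\beta M$ at limits, and that $F^\alpha M=0$ for large $\alpha$. Morphisms preserve the filtration. We write $k$ for the object on which all generators act by zero and $F^1k=0$.

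\begin{defn}
Let $P_\lambda=G_\lambda\oplus C_\lambda\oplus T_\lambda$, where $C_\lambda$ has $k$-basis $c_\alpha$ for $\alpha\le\lambda$ and $T_\lambda$ has $k$-basis $e_\alpha$ for $\alpha<\lambda$. The value of $G_\lambda$ on the graph with two vertices and no edges has as a basis the pairs $[x,y]$ of vertices of $\Gamma_\lambda$. Put
\[
\sigma[x,y]=c_{s(x,y)}\ \ (x\ne y),\qquad\sigma[x,x]=0,\qquad\epsilon e_\alpha=c_{\alpha+1}.
\]
Extend $\pi_{\lambda\mu}$ to an $R$-linear map $P_\lambda\to P_\mu$ by sending $c_\alpha$ and $e_\alpha$ to the elements of the same name when these exist, and to zero otherwise. Let $F^\alpha G_\lambda$ be the intersection of the kernels of the maps $G_\lambda\to G_\beta$ with $\beta<\alpha$ and $\beta\le\lambda$. Let $F^\alpha C_\lambda$ and $F^\alpha T_\lambda$ be spanned by the $c_\beta$ and the $e_\beta$ with $\beta\ge\alpha$.
\end{defn}

The filtration of $C_\lambda$ is also given by kernels of the maps $\pi_{\lambda\beta}$, so $\sigma$ preserves filtrations. Thus the $P_\lambda$ and the $\pi_{\lambda\mu}$ lie in $\cV$. By Lemma~\ref{le:split}, $C_\lambda$ is the image of $\sigma$. Let $\cS$ be the class of all the $P_\lambda$.

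\begin{lemma}\label{le:bounded}
For each $M\in\cV$ there is a $\nu$ such that every morphism $P_\lambda\to M$ with $\lambda\ge\nu$ factors through $\pi_{\lambda\nu}$.
\end{lemma}

\begin{proof}
Choose $\mu$ with $F^\mu M=0$. Choose $\nu\ge\mu$ so that the image $I$ of $\pi_{\lambda\mu}$ is the same for all $\lambda\ge\nu$, and filter $I$ as a submodule of $P_\mu$. The kernel of $\pi_{\lambda\mu}$ lies in $F^\mu P_\lambda$. For $\alpha\le\mu$, the submodule $F^\alpha P_\lambda$ is the preimage of $F^\alpha I$. So any morphism $P_\lambda\to M$ factors in $\cV$ as $P_\lambda\to P_\nu\to I\to M$.
\end{proof}

\begin{prop}\label{pr:large}
Let $X$ be the complex over $\cV$ with $k$ in every degree and zero differential. For each limit ordinal $\theta$ there are an $\cS$-equivalence $X'\to X$ and chain maps $\psi_\gamma:X'\to k$, for $0<\gamma<\theta$, with the following property. If $\gamma\ne\delta$ and $u:X''\to X'$ is an $\cS$-equivalence, then $\psi_\gamma u$ and $\psi_\delta u$ are not chain homotopic.
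\end{prop}

\begin{proof}
We begin by constructing $X'$. Let $B$ have $k$-basis $b_{\alpha,\gamma}$ for $\alpha,\gamma<\theta$, and let $N$ have $k$-basis $n_{\alpha,\gamma}$ for the same pairs except $(0,0)$. In both spaces, $F^\beta$ is spanned by the basis elements with $\alpha\ge\beta$. Put
\[
\epsilon b_{\alpha,\gamma}=n_{\alpha+1,\gamma},\qquad db_{\alpha,\gamma}=n_{\alpha,\gamma},
\]
where $n_{0,0}$ is read as $0$. Note that $\epsilon$ is injective on $B$.

Let $V=\prod_\alpha F^\alpha B$; the factors with $\alpha\ge\theta$ are zero. Let $V_{\le\lambda}$ consist of the $v$ with $v(\alpha)=0$ for all $\alpha\ge\lambda$. Put $V_{<\lambda}=\sum_{\mu<\lambda}V_{\le\mu}$ and choose a complement $V_\lambda$ to $V_{<\lambda}$ in $V_{\le\lambda}$. Then $V_{\le\lambda}=\bigoplus_{\mu\le\lambda}V_\mu$, and $V_\lambda=0$ for $\lambda>\theta$.

For $0<\lambda<\theta$, define $v^\lambda\in V_{\le\lambda}$ by $v^\lambda(\alpha)=b_{\alpha,0}$ for $\alpha<\lambda$. Since $v^\lambda\notin V_{<\lambda}$, we can choose linear maps $\ell_\beta:V\to F^\beta N$, one for each ordinal $\beta$, such that $\ell_\beta$ kills $V_{<\beta}$ and
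\[
\ell_{\alpha+1}(v)=\epsilon v(\alpha),\qquad\ell_\lambda(v^\lambda)=n_{\lambda,0},\qquad\ell_0(v^\lambda)=n_{0,\lambda}\qquad(0<\lambda<\theta).
\]
For successor $\lambda$, the second equation follows from the first.

Put $H=\bigoplus_{\mu\le\theta}G_\mu\otimes V_\mu$, filtered by means of the $G_\mu$, and let $M=H\oplus B\oplus N$. Let $\sigma$ act on $G_\mu\otimes V_\mu$ as the composite of $\sigma\otimes1$ with the map $c_\beta\otimes v\mapsto\ell_\beta(v)$. Then $M\in\cV$. Extend $d$ by zero on $H\oplus N$. The generators of $R$ send $M$ into $H\oplus N$ and kill $N$, so $d$ is a morphism. Let $X'$ have $M$ in every degree, with differential $d$. Let $X'\to X$ take the coefficient of $b_{0,0}$, and let $\psi_\gamma$ take the coefficient of $b_{0,\gamma}$ in degree $0$.

Next we compute the morphisms $f:P_\lambda\to M$. Since $f$ commutes with the projections, it sends $G_\lambda$ to $H$ and $C_\lambda\oplus T_\lambda$ to $B\oplus N$. By Lemma~\ref{le:rigid}, its restriction to $G_\lambda$ is given by an element $v=\sum_\mu v_\mu$ of $V_{\le\lambda}$. Compatibility with $\sigma$ says that
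\[
f(c_\beta)=\sum_{\mu\ge\beta}\ell_\beta(v_\mu)=\ell_\beta(v).
\]
Compatibility with $\epsilon$ says that $\epsilon f(e_\alpha)=\epsilon v(\alpha)$. Equivalently, $f(e_\alpha)=v(\alpha)+w(\alpha)$ for some $w(\alpha)\in F^\alpha N$. Conversely, these formulas always define a morphism. So
\[
\cV(P_\lambda,M)=\prod_{\alpha<\lambda}F^\alpha B\ \oplus\ \prod_{\alpha<\lambda}F^\alpha N,\qquad d(v,w)=(0,dv).
\]
For $\lambda>0$, the homology is one-dimensional and spanned by $(v^1,0)$. Likewise $\cV(P_\lambda,k)$ is one-dimensional, a morphism being determined by its value on $e_0$. For $\lambda=0$ both groups vanish. Thus $X'\to X$ is an $\cS$-equivalence.

Now let $u:X''\to X'$ be an $\cS$-equivalence. We claim that for $0<\lambda<\theta$ and all $m\in\Z$ there is an $f:P_\lambda\to X''_m$ such that $df$ kills $C_\lambda$ and $uf$ has the form $(v^\lambda,w)$. By induction, choose such maps $f_\alpha:P_\alpha\to X''_{m-1}$ for $0<\alpha<\lambda$. The element $f_\alpha(c_\alpha)$ is a cycle in $F^\alpha X''_{m-1}$, and it is killed by $2$ and by all the generators of $R$. So there is a morphism $z:P_\lambda\to X''_{m-1}$ which is zero on $G_\lambda\oplus C_\lambda$ and satisfies
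\[
z(e_0)=0,\qquad z(e_\alpha)=f_\alpha(c_\alpha)\quad(0<\alpha<\lambda).
\]
It has $dz=0$. Also $uf_\alpha(c_\alpha)=\ell_\alpha(v^\alpha)=n_{\alpha,0}$, so $uz=d(v^\lambda,0)$. Lemma~\ref{le:lift}, applied to $\cV(P_\lambda,u)$, gives an $f$ such that $df=z$ and $uf-(v^\lambda,0)$ is a boundary. This proves the claim.

Finally, take $f:P_\gamma\to X''_{-1}$ as in the claim and put $x=f(c_0)$. This is a cycle in the image of $\sigma$, and $u(x)=\ell_0(v^\gamma)=n_{0,\gamma}$. As before, $e_0\mapsto x$ defines a morphism $z:P_1\to X''_{-1}$ with $dz=0$. We have $uz=d(v,0)$, where $v(0)=b_{0,\gamma}$. Applying Lemma~\ref{le:lift} and evaluating at $e_0$, we find $y\in X''_0$ with $dy=x$ and $u(y)\in b_{0,\gamma}+N$. If $(\psi_\gamma-\psi_\delta)u=hd$ for some $h:X''_{-1}\to k$, then $h(x)=1$. This is impossible, because $\sigma$ acts by zero on $k$.
\end{proof}

\section{A projective class of abelian groups}\label{se:ab}

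We now move the example of the last section to abelian groups, in two steps. The first makes the filtration intrinsic by realizing it as a filtration by heights. It uses the trees familiar from the generalized Pr\"ufer groups.

Let $\cT$ be the abelian category of towers of $R$-modules
\[
Y=\bigl(\cdots\xrightarrow{t}Y(2)\xrightarrow{t}Y(1)\xrightarrow{t}Y(0)\bigr).
\]
Define subtowers by $Y^0=Y$ and $Y^{\alpha+1}(n)=tY^\alpha(n+1)$, taking intersections at limits. They decrease, and they stabilize at a subtower $Y^\infty$ whose maps are onto. Let $UY\in\cV$ be $Y(0)/Y^\infty(0)$, filtered by the images of the $Y^\alpha(0)$. Let $\tau Y$ be the subtower
\[
\tau Y(n)=\{y\in Y(n)\mid t^ny\in Y^\infty(0)\}.
\]
The functors $U$ and $\tau$ are additive. Since $Y^\infty\subseteq\tau Y$, we have $U\tau Y=0$ and $\tau\tau Y=\tau Y$. A map $f$ with target $Y$ has $Uf=0$ if and only if it lands in $\tau Y$.

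\begin{lemma}\label{le:trees}
For each $P\in\cV$ there are a tower $\tilde P$ and a surjective morphism $\eta:P\to U\tilde P$ such that, for every tower $Y$, the map $f\mapsto Uf\circ\eta$ gives an exact sequence
\[
0\to\cT(\tilde P,\tau Y)\to\cT(\tilde P,Y)\to\cV(P,UY)\to0 .
\]
\end{lemma}

\begin{proof}
Choose a surjection $q:\tilde P(0)\to P$ from a free $R$-module. For $n>0$, let $\tilde P(n)$ be free on the following symbols, where $x\in\tilde P(0)$:
\begin{itemize}
\item $(x;\alpha_1,\dots,\alpha_n)$, where $\alpha_1>\dots>\alpha_n$ and $0\ne qx\in F^{\alpha_1+1}P$;
\item $(x)_n$, where $qx=0$.
\end{itemize}
The map $t$ deletes the last ordinal or lowers $n$, and it sends the symbols of level one to $x$. By induction on $\alpha$, the subtower $\tilde P^\alpha$ contains $q^{-1}F^\alpha P$, all the $(x)_n$, and the symbols whose last ordinal is at least $\alpha$. Hence $\tilde P(0)\to U\tilde P$ factors through $q$ and a morphism $\eta$.

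Since $\eta$ is onto, only exactness on the right needs proof. Given $g:P\to UY$, lift $gq$ to $\tilde P(0)\to Y(0)$. This map sends $q^{-1}F^\alpha P$ into $Y^\alpha(0)$ for all $\alpha$. Extend it one level at a time, sending $(x;\alpha_1,\dots,\alpha_n)$ into $Y^{\alpha_n}(n)$ and $(x)_n$ into $Y^\infty(n)$. This is possible because $Y^{\alpha+1}(n-1)=tY^\alpha(n)$.
\end{proof}

Let $\cQ$ be the class consisting of the $\tilde P_\lambda$ and all towers $Y$ with $UY=0$.

\begin{lemma}\label{le:class}
The class $\cQ$ determines a projective class on $\cT$. A complex $Z$ is $\cQ$-acyclic if and only if $\tau Z$ is contractible and $UZ$ is $\cS$-acyclic.
\end{lemma}

\begin{proof}
Given $Y$, take $\nu$ as in Lemma~\ref{le:bounded} for $M=UY$. We show that
\[
\tau Y\oplus\bigoplus_{\mu\le\nu}\ \bigoplus_{\tilde P_\mu\to Y}\tilde P_\mu\longrightarrow Y
\]
is $\cQ$-epic. Maps from towers killed by $U$ land in $\tau Y$, so consider $f:\tilde P_\lambda\to Y$ with $\lambda>\nu$. Write $Uf\circ\eta=g\pi_{\lambda\nu}$. By Lemma~\ref{le:trees}, there are $\tilde g:\tilde P_\nu\to Y$ and $\tilde\pi:\tilde P_\lambda\to\tilde P_\nu$ inducing $g$ and $\eta\pi_{\lambda\nu}$. Then $f-\tilde g\tilde\pi$ lands in $\tau Y$, so $f$ lifts.

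If $UY=0$, then $\cT(Y,Z)=\cT(Y,\tau Z)$. These complexes are exact if $\tau Z$ is contractible. Conversely, suppose they are all exact, and let $K_m$ be the cycles of $\tau Z$ in degree $m$. The inclusion $\tau K_m\to\tau Z_m$ is then $ds_m$ for some $s_m:\tau K_m\to\tau Z_{m+1}$. Any map from a term of $\tau Z$ to $K_m$ lands in $\tau K_m$. So the maps $s_m(1-s_{m-1}d)$ are defined, and they form a contraction of $\tau Z$. Finally, when $\tau Z$ is contractible, Lemma~\ref{le:trees} shows that $\cT(\tilde P_\lambda,Z)$ and $\cV(P_\lambda,UZ)$ have the same homology.
\end{proof}

Call a module or tower \dfn{$\Z$-free} if its underlying abelian groups are free.

\begin{lemma}\label{le:hat}
To each complex $X$ over $\cV$ one can assign a complex $\hat X$ of $\Z$-free towers such that $U\hat X=X$ and $\tau\hat X$ is contractible. Every chain map $f:X'\to X$ is $U\hat f$ for some chain map $\hat f:\hat X'\to\hat X$.
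\end{lemma}

\begin{proof}
Let $W=\bigoplus_mD^mR[X_m]$, where $R[X_m]$ is the free module on the set $X_m$. The canonical surjection $W\to X$ is natural in $X$. Let $K$ be its kernel and let $W^\alpha$ be the preimage of $F^\alpha X$. Define a complex of towers by $L(0)=W$ and
\[
L(n)=K\oplus\bigoplus_{\alpha_1>\dots>\alpha_n}W^{\alpha_1+1}\qquad(n>0),
\]
where the sum is over the sequences with $F^{\alpha_1+1}X\ne0$. The map $t$ is the identity on $K$ and deletes the last index; for $n=1$ it is the sum of the inclusions into $W$. By induction on $\alpha$, we have $L^\alpha(0)=W^\alpha$, and $L^\alpha(n)$ is the sum of $K$ and the summands with $\alpha_n\ge\alpha$. Thus $UL=X$.

A chain map $X'\to X$ induces a map $L'\to L$: send each summand to the summand with the same index if there is one, and into $K$ otherwise. Let $\hat X$ be the cone of the inclusion $\tau L\to L$. Then $U\hat X=X$, and $\tau\hat X$ is the cone of the identity of $\tau L$. All the groups involved are sums of subgroups of free abelian groups, and so are free.
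\end{proof}

By Lemma~\ref{le:class}, if $f$ is an $\cS$-equivalence then $\hat f$ is a $\cQ$-equivalence. The second step is a version of Corner's construction \cite{Co}.

\begin{lemma}\label{le:corner}
Let $A$ be the free associative ring on a family of at most continuum many generators $s_i$. There are a right $A$-module $E$ and a functor $\iota$ from $\Z$-free left $A$-modules to abelian groups with a natural isomorphism $\Hom_\Z(E,\iota M)\cong M$.
\end{lemma}

\begin{proof}
Fix a prime $p$ and $p$-adic integers $z_i$ and $w_i$ which are algebraically independent over $\mathbb Q$. Let $\iota M$ consist of the elements of $\Z_p\otimes M$ which can be written in $\mathbb Q_p\otimes M$ as finite sums
\[
m+\sum_i(z_im_i+w_is_im_i)\qquad\text{with }m,m_i\in M[1/p].
\]
This is functorial in $M$, so $E=\iota A$ is a right $A$-module. We get a natural injective $A$-linear map $M=\Hom_A(A,M)\to\Hom_\Z(E,\iota M)$, and must show that it is onto.

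Let $f:E\to\iota M$ be a homomorphism. For every $n$ we have $E=A+p^nE$, and $\Z_p\otimes M$ is a free $\Z_p$-module. So $f$ agrees with the $\Z_p$-linear extension of its restriction to $A$. For $a\in A$ and any $i$, it follows that
\[
z_if(a)+w_if(s_ia)=f(z_ia+w_is_ia)\in\iota M .
\]
Regard this as a polynomial in the $z$'s and $w$'s with coefficients in $M[1/p]$. It has degree at most one. The coefficient of $z_i^2$ is the term $m_i$ in the expression for $f(a)$, so $m_i=0$. This holds for all $i$, and hence $f(a)\in M[1/p]\cap(\Z_p\otimes M)=M$. Comparing the coefficients of $z_i$ and $w_i$ now gives $f(s_ia)=s_if(a)$. So $f$ restricts to an $A$-linear map $A\to M$, which induces it.
\end{proof}

\begin{thm}\label{th:ab}
If the weak Vop\v{e}nka principle fails, there are a projective class $\cP$ on the category of abelian groups and two complexes between which the maps in $\D$ form a proper class.
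\end{thm}

\begin{proof}
Let $A$ be the free associative ring on the generators of $R$ together with $t,p_0,p_1,\dots$. Send a tower $Y$ to the $A$-module $\bigoplus_nY(n)$, on which $p_n$ is the projection to $Y(n)$ and $t$ is zero on $Y(0)$. This functor is fully faithful and preserves colimits. So it has a right adjoint, and the unit is invertible. Compose this right adjoint with the functor $\Hom_\Z(E,-)$ of Lemma~\ref{le:corner}. We obtain a right adjoint $r$ from abelian groups to $\cT$, and a functor $\iota$ from $\Z$-free towers to abelian groups with $r\iota\cong1$.

Let $\cP$ be the pullback along $r$ of the projective class determined by $\cQ$. By Lemma~\ref{le:class}, the additive functor $Ur$ takes $\cP$-equivalences to $\cS$-equivalences.

Fix a limit ordinal $\theta$, and take $X'\to X$ and the $\psi_\gamma$ as in Proposition~\ref{pr:large}. The lift $\hat X'\to\hat X$ is a $\cQ$-equivalence, so $\iota\hat X'\to\iota\hat X$ is a $\cP$-equivalence. The maps $\iota\hat\psi_\gamma:\iota\hat X'\to\iota\hat k$ therefore give elements of $\D(\iota\hat X,\iota\hat k)$. If two of them were equal, they would become chain homotopic after composing with a $\cP$-equivalence. Applying $Ur$ would contradict Proposition~\ref{pr:large}. Thus $\D(\iota\hat X,\iota\hat k)$ has at least $|\theta|$ elements. Since $\iota\hat X$ and $\iota\hat k$ do not depend on $\theta$, it is a proper class.
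\end{proof}

\end{document}
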